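# Threshold law for Andreev tunneling into an insulating Josephson junction chain

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the onset of the Andreev current from a normal metal into a semi-infinite Josephson chain with on-site charging energy, at every coupling in the insulating phase. The threshold is set by the bulk charge gap. For a contact on the end island the current starts as $(V-V_{th})^{5/2}$, and not with the power $3/2$ predicted earlier. For a contact on island $j$ the power crosses over from $5/2$ to $3/2$ at $V-V_{th}\propto(j+1)^{-2}$. These laws are proved as two-sided bounds for the lattice Hamiltonian, without any expansion in the coupling. A separate field-theoretical calculation gives the universal shape of the curve near the superconductor-insulator transition, up to $3V_{th}$.

&nbsp;

A chain of Josephson junctions becomes insulating at $T=0$ when the charging energy $E_0$ is large enough compared with the Josephson energy $E_J$ [1]. Falci, Fazio, Tagliacozzo and Giaquinta [2] proposed to probe this transition by Andreev tunneling into the end of the chain. In the insulator they found a threshold followed by $I\propto(V-V_{th})^{3/2}$, and they deduced a jump of $1/4$ in the exponent at the transition. The same threshold law appears in later work [3]. It rests on the Ornstein–Zernike form $\tau^{-1/2}e^{-\Delta\tau}$ of the phase correlator, which is a bulk formula.

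An end contact should behave differently. For $E_J\ll E_0$ an added Cooper pair hops freely on a half-line, and its density of states on the first site vanishes as a square root. This suggests the power $5/2$. At larger $E_J$, however, the pair is dressed by charge fluctuations, and these are distorted near the end. The distortion could bind the pair, or produce a threshold resonance that restores the power $3/2$.

Boundary spectra of one-dimensional insulators have been computed in the sine-Gordon description, where bound states do occur for some boundary conditions [4]. Rigorous results covering a whole massive phase exist for Ising and Potts models, in the bulk [5] and near a defect line or a wall [6]. They use a renewal decomposition of paths or clusters. We know of no corresponding result for the end of a quantum chain of rotors.

In this letter we exclude both binding and resonance throughout the insulating phase, and obtain the threshold law for every position of the contact. The main step is a reversal of the Simon–Lieb inequality that stays uniform as the energy approaches the gap. Reversed inequalities of this kind have been used for half-space percolation in high dimensions [7]. Our way of gaining weight by local additions is in the spirit of Ref. [8], and removing the end islands one by one imitates the Wiener–Hopf factorization of random walks.

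We take the chain of Ref. [2] with ground capacitance only, the limit in which its threshold law was derived. With $\hbar=E_0=1$ and $E_J>0$,

$$H=4\sum_{x\ge0}n_x^2-E_J\sum_{x\ge0}\cos(\varphi_x-\varphi_{x+1}),\qquad n_x=-i\,\partial/\partial\varphi_x .\tag{1}$$

Let $g_{xy}(\tau)=\langle{\cal T}_\tau e^{i\varphi_x(\tau)}e^{-i\varphi_y(0)}\rangle$ be the ground-state correlator. To lowest order in the tunneling amplitude, the current into island $j$ at $V>0$ is [2]

$$I_j(V)=\frac{G_A}{2e}\int(2eV-\omega)_+\,dP_j(\omega),\qquad g_{jj}(\tau)=\int e^{-\omega|\tau|}\,dP_j(\omega),\tag{2}$$

where $G_A$ is the Andreev conductance of a bulk superconductor. We write $\Gamma(x,\tau)$ for the correlator of the two-sided infinite chain. Its charge gap is $\Delta=-\lim_{\tau\to\infty}\tau^{-1}\ln\Gamma(0,\tau)$, and the insulating phase is the range of $E_J$ where $\Delta>0$.

Throughout, $c$ and $C$ are positive constants that depend only on $E_J$, and $a\asymp b$ means $cb\le a\le Cb$.

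$\underline{\text{The insulating phase}}$ &emsp; Our main result is the following. *Suppose $\Delta>0$ and put $w=2eV-\Delta$. For every $j\ge0$ the current vanishes when $w\le0$. For $0<w\le\Delta$, uniformly in $j$,*

$$\frac{dI_j}{dV}\asymp G_A\,w^{1/2}\min\{1,(j+1)^2w\},\qquad I_j\asymp\frac{G_A}{e}\,w^{3/2}\min\{1,(j+1)^2w\}.\tag{3}$$

Here $dI_j/dV$ is the right derivative. Thus $V_{th}=\Delta/2e$, and $I_0\asymp(G_A/e)\,w^{5/2}$. The power $3/2$ belongs to a contact far from the end, $(j+1)^2w\gtrsim1$. We now prove Eq. (3).

$\underline{\text{Correlation inequalities}}$ &emsp; In imaginary time each phase is a Brownian motion on the circle with variance $8$ per unit time. The paths carry the weight $\exp[E_J\sum_x\int\cos(\varphi_x-\varphi_{x+1})dt]$.

Call $\{x\}\times[k,k+1)$, with $k$ an integer, a cell, and call a union of cells a domain. For points $a,b$ of a domain $D$ with free boundaries, let $g^D(a,b)=\langle\cos(\varphi_a-\varphi_b)\rangle$. We write $z=(x,t)$ and $\int dz=\sum_x\int dt$.

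A time step $\delta$ turns a finite domain into an XY ferromagnet with couplings $J_{zz'}$ equal to $E_J\delta$ or $1/(8\delta)$. The inequalities below are derived there, with constants independent of $\delta$. One then lets $\delta\to0$ and reaches infinite domains by monotone limits.

Ginibre's inequality [9] states that any two functions of the form $\cos\sum_zk_z\varphi_z$, with integer $k_z$, have non-negative covariance. Hence $g^D$ increases with the domain and with the couplings. Moreover,

$$g(a,b)\ge g(a,z)\,g(z,b).\tag{4}$$

To see this, fix $\varphi_z=0$. Then $\langle\cos\varphi_a\cos\varphi_b\rangle\ge g(a,z)g(z,b)$ by Ginibre's inequality. Also $\langle\sin\varphi_a\sin\varphi_b\rangle\ge0$, because the signs of the sines form an Ising ferromagnet once the cosines are given. By Eq. (4), moving an argument of $g$ within a cell, or to an adjacent cell, changes $g$ by a bounded factor.

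The random-walk representation [10] reads

$$g(a,b)=\sum_{\gamma:a\to b}\rho(\gamma),\qquad\rho(\gamma)=\prod_{(zz')\in\gamma}\frac{J_{zz'}}2\int d\nu_\gamma(q)\,\frac{Z(q)}{Z}.\tag{5}$$

Each visit to a site carries a variable integrated over $[0,\infty)$, and $q_z$ is the sum of these variables at $z$. The partition function $Z(q)$ has spin lengths $\sqrt{1-q_z}$, and is zero if some $q_z>1$. Four-point functions are sums over pairs of walks, with $Z(q+q')$ in place of $Z(q)$.

By Ginibre's inequality, $Z(q)/Z$ decreases when couplings increase. This has two consequences. Removing bonds that $\gamma$ does not use increases $\rho(\gamma)$, and a pair of disjoint walks has weight at least $\rho(\gamma)\rho(\gamma')$.

The sum over all continuations of a walk from $z$ to $b$ is a correlator of shortened spins, so it is at most $g(z,b)$. Walks stopped on first arrival at $z$ have total weight $g(a,z)$, as one sees by splitting the walks of Eq. (5) at that moment when $b=z$.

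Splitting walks in this way gives two inequalities of Simon–Lieb type [11]. Suppose $D'$ is obtained from $D$ by switching off some Josephson couplings. Splitting at the first use of such a coupling gives

$$g^D(a,b)\le g^{D'}(a,b)+\frac{E_J}2\sum_{(zz')}\int dt\;g^{D'}(a,z)\,g^D(z',b),\tag{6}$$

where $(zz')$ runs over the removed couplings in both orientations. Splitting at the first arrival at a time $s$ with $t_a\le s\le t_b$ gives

$$g(a,b)\le\sum_xg^{<}\big(a,(x,s)\big)\,g\big((x,s),b\big),\tag{7}$$

where $g^<\le g$ refers to the part $t\le s$ of the domain.

We also need the tree bound of Aizenman and Fröhlich [12], in a form that survives $\delta\to0$. Keeping only disjoint pairs of walks shows that $\langle e^{i(\varphi_a-\varphi_b+\varphi_u-\varphi_v)}\rangle$ is at least $g(a,b)g(u,v)+g(a,v)g(u,b)$, minus the sum of $\rho(\gamma)\rho(\gamma')$ over intersecting pairs.

Two intersecting walks visit a common cell. A walk that visits a given cell starts in it, passes through one of its two ends, or enters through a Josephson bond. These bonds have total strength at most $2E_J$. By splitting and Eq. (4), such walks from $a$ to $b$ have weight at most $Cg(a,z)g(z,b)$, for any $z$ in the cell. Symmetrizing in $u$ and $v$, we obtain

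$$\big\langle\cos(\varphi_a-\varphi_b);\cos(\varphi_u-\varphi_v)\big\rangle\ge\tfrac12g(a,u)g(v,b)-C\!\int_D\!dz\,g(a,z)g(z,b)g(u,z)g(z,v),\tag{8}$$

where the semicolon denotes the covariance.

$\underline{\text{Spectral bounds}}$ &emsp; Let $m<\infty$ be the exponential decay rate of $\Gamma(x,0)$. By Eq. (4), $\Gamma(x,0)$ and $\Gamma(0,t)$ are supermultiplicative, and both $\Gamma(2x,0)$ and $\Gamma(0,2t)$ are at least $\Gamma(x,t)^2$. Together with the Cauchy–Schwarz inequality this gives

$$\Gamma(x,t)\le\min\{e^{-m|x|},e^{-\Delta|t|}\},\qquad\Gamma(x,t)\le\Gamma(0,t).\tag{9}$$

Since $g_{jj}(\tau)\le\Gamma(0,\tau)$, the measure $P_j$ is supported in $[\Delta,\infty)$. This proves that $I_j=0$ for $w\le0$.

Consider a chain of $N$ islands with ground state $\Omega$, whose energy we set to zero, and let $\psi_x=e^{i\varphi_x}\Omega$. By the same argument the vectors $\psi_x$ contain only energies $\ge\Delta$. For $\Psi=\sum_x\psi_x$ the sum rule $\langle\Psi,H\Psi\rangle=4N$ holds, so $\langle\Psi,e^{-\tau H}\Psi\rangle\le(4N/\Delta)e^{-\Delta\tau}$.

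Letting $N\to\infty$ bounds $S(\tau)=\sum_x\Gamma(x,\tau)$ from above. By Eq. (7), $S(\tau)^n\ge S(n\tau)\ge\Gamma(0,n\tau)$ for all $n$, which bounds it from below. Hence

$$e^{-\Delta|\tau|}\le S(\tau)\le(4/\Delta)\,e^{-\Delta|\tau|}.\tag{10}$$

It follows that $m>0$. Indeed, $\gamma_x=\int\Gamma(x,t)dt$ tends to zero by Eq. (10), and $\gamma_{x+y+1}\le\frac12E_J\gamma_x\gamma_y$ by Eq. (6). So $\gamma_x$ decays exponentially, while $\gamma_x\ge\gamma_0\Gamma(x,0)$ by Eq. (4).

From now on $\mu=\Delta-\epsilon$ with $0<\epsilon\le\Delta/2$, and all constants are independent of $\epsilon$. Define

$$\hat g_{xy}=\int_{-\infty}^\infty e^{\mu\tau}g_{xy}(\tau)\,d\tau,\qquad h_y=\hat g_{0y},$$

and define $\hat\Gamma_x$ in the same way. We have $h_0\ge c$, $h_{y+1}\asymp h_y$ and $\hat\Gamma_{y+1}\asymp\hat\Gamma_y$. Equation (10) gives

$$\sum_x\hat\Gamma_x\asymp1/\epsilon .\tag{11}$$

The link with the spectrum is

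$$M_j\equiv\int\frac{dP_j(\omega)}{(\omega-\mu)^2}\asymp\sum_{y\ge0}\hat g_{jy}^{\,2}.\tag{12}$$

For the upper bound, write $M_j=\int_0^\infty\!\int_0^\infty e^{\mu(s+t)}g_{jj}(s+t)\,ds\,dt$ and use Eq. (7). For the lower bound, work in a finite chain and put $\Phi=(H-\mu)^{-1}\psi_j$. Then $\|\Phi\|^2=M_j$ and $\langle\psi_y,\Phi\rangle\ge\hat g_{jy}/2$. The Gram matrix of the $\psi_y$ has norm at most $S(0)$, so $\sum_y\langle\psi_y,\Phi\rangle^2\le S(0)M_j$. This inequality passes to the monotone limit.

$\underline{\text{Adding islands}}$ &emsp; We now reverse Eq. (6). Extend the chain to the left by a set $L$, which is either $\{-1\}$ or all negative integers, and let $g^L$ be the resulting correlator.

Let $D_s$ be the domain that contains the islands $x\ge0$ at all times and the islands of $L$ before time $s$. Put $D=D_0$ and fix an integer $T\ge1$.

The correlator of $D_{T+1}$ dominates that of $D$ with one extra piece attached. This piece is an independent Brownian phase $\theta$, coupled only to island $0$ during $[0,T+1]$. Averaging over $\theta$ multiplies the weight in $D$ by

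$$W=\Big\langle\exp E_J\!\int_0^{T+1}\!\cos[\varphi_0(s)-\theta(s)]\,ds\Big\rangle_\theta\le e^{E_J(T+1)} .$$

It therefore raises $g^D(a,b)$ by $\langle\cos(\varphi_a-\varphi_b);W\rangle/\langle W\rangle$.

Every term in the expansion of $W$ is a positive combination of cosines, and contributes a non-negative covariance. The second-order term is $\frac14E_J^2\iint e^{-4|s-s'|}\cos[\varphi_0(s)-\varphi_0(s')]\,ds\,ds'$. We keep only the part with $s\in[0,1]$ and $s'\in[T,T+1]$, and apply Eq. (8) with $u=(0,s)$ and $v=(0,s')$.

Take $a=(p,t_a)$ and $b=(y,t_b)$ with $p,y\ge0$. The difference $g^L(a,b)-g(a,b)$ is at least the sum over $k\in\mathbb Z$ of the increments from $D_{k(T+1)}$ to $D_{(k+1)(T+1)}$. Multiply by $e^{\mu(t_b-t_a)}$, integrate over $t_b$, and average over $t_a\in[0,T+1]$. Time translation turns the sum over $k$ into an integral over all $t_a$. The result is

$$\hat g^L_{py}-\hat g_{py}\ge c_T\!\int_0^1\!ds\int_T^{T+1}\!\!ds'\Big[\tfrac12\alpha(u)\beta(v)-C\!\int_D\!dz\,\alpha(z)\beta(z)\,\Gamma(z-u)\Gamma(z-v)\Big].\tag{13}$$

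Here $c_T>0$ depends only on $T$ and $E_J$, the constant $C$ does not depend on $T$, and

$$\alpha(z)=\int dt_a\,e^{-\mu t_a}g^D(a,z),\qquad\beta(z)=\int dt_b\,e^{\mu t_b}g^D(z,b).$$

The first term in Eq. (13) grows with $T$, while the second will stay bounded. The reason is that, uniformly in $T$,

$$\int dz\,\big(e^{5m|x|/4}+e^{-\mu t}\big)\,\Gamma(z-u)\Gamma(z-v)\le C .$$

This follows from Eq. (9). For the first summand, use $\Gamma(z-v)\le e^{-m|x|}$ and $\Gamma(z-u)\le e^{-m|x|/2-\Delta|t-s|/2}$. For the second, use $\Gamma(x,t)\le e^{-m|x|/4-3\Delta|t|/4}$ on both factors when $t<0$, and on one factor when $t\ge0$.

Suppose therefore that for some numbers $A,B>0$, with constants independent of $T$,

$$\alpha(u)\ge cA,\qquad\beta(v)\ge c\,e^{\mu T}B,\qquad\alpha(z)\beta(z)\le CAB\,\big(e^{5m|x|/4}+e^{-\mu t}\big).\tag{14}$$

The bracket in Eq. (13) is then at least $(ce^{\Delta T/2}-C)AB$. Fixing $T$ large enough gives

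$$\hat g^L_{py}-\hat g_{py}\ge cAB .\tag{15}$$

We use this twice.

$\underline{\text{Absence of a resonance}}$ &emsp; First let $L$ be all negative integers and $p=0$, so that $\hat g^L_{0y}=\hat\Gamma_y$. We verify Eq. (14) with $A=\hat\Gamma_0$ and $B=h_y$. Monotonicity and Eq. (9) give at once

$$\beta(v)\ge e^{\mu T}h_y,\qquad\alpha(z)\le e^{-\mu t}\hat\Gamma_0 .$$

To bound $\alpha(u)$ from below, let $K(x,t)$ be the correlator of $(0,-t)$ and $(x,0)$ in the lower half-plane, which is contained in $D$. Equation (7) gives

$$\Gamma(0,t)\le\sum_xK(x,t)\,\Gamma(x,0).$$

Choose $R$ such that $\sum_{|x|>R}\Gamma(x,0)\le1/2$. Since $K(x,t)\le\Gamma(0,t)$, the terms with $|x|>R$ contribute at most half of the left side. By Eq. (4) the remaining terms are at most $CK(0,t)$. Hence $K(0,t)\ge c\,\Gamma(0,t)$, and one more use of Eq. (4) gives $\alpha(u)\ge c\hat\Gamma_0$.

To bound $\beta(z)$ from above, apply Eq. (6) starting from $b$, with the junction $(-1,0)$ switched off. In $D$ this junction is present only at negative times, so

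$$\beta(z)\le{\bf 1}_{x\ge0}\,e^{\mu t}\hat g_{xy}+\frac{E_J}2\,h_y\int_{-\infty}^0e^{\mu s}ds .$$

By Eq. (4), $\hat g_{xy}\le h_y/g_{0x}(0)$. To bound the denominator, choose $x_0$ with $\Gamma(x_0,0)>e^{-5mx_0/4}$. The same inequality holds for $g_{x,x+x_0}(0)$ at all large $x$, by monotone convergence. Iterating Eq. (4) then gives $g_{0x}(0)\ge ce^{-5mx/4}$. Thus

$$\beta(z)\le Ch_y\big(e^{\mu t+5m|x|/4}+1\big),$$

which completes the check of Eq. (14).

Equation (15) now yields

$$h_y\le C\,\hat\Gamma_y/\hat\Gamma_0\le C .\tag{16}$$

So the response of the end island stays finite as $\mu\to\Delta$. This is the absence of a threshold resonance.

In the opposite direction, Eq. (6) gives $\hat\Gamma_{y+y'+1}\le\frac12E_Jh_y\hat\Gamma_{y'}$ for $y,y'\ge0$. Taking $y'=0$ and comparing with Eq. (16) shows that $h_y\asymp\hat\Gamma_y/\hat\Gamma_0$. The general case then gives $h_{y+y'}\le C_1h_yh_{y'}$.

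Let $\ell=\ell(\epsilon)$ be the smallest integer $y\ge1$ with $C_1h_y\le e^{-1}$. It exists because $h_y\le\hat\Gamma_y\to0$. Then $h_{y+\ell}\le e^{-1}h_y$, and so

$$h_y\ge c\quad(0\le y<\ell),\qquad h_y\le Ce^{-y/\ell}\quad(y\ge0).\tag{17}$$

$\underline{\text{The threshold exponent}}$ &emsp; Now take $L=\{-1\}$. The extended chain is a translate of the original one, so $\hat g^L_{py}=\hat g_{p+1,y+1}$. Equation (6) gives

$$\hat g_{p+1,y+1}-\hat g_{py}\le\tfrac12E_J\,h_ph_{y+1}.$$

Summing along a diagonal, starting from $\hat g_{0,|y-p|}=h_{|y-p|}$, and using Eq. (17), we find

$$\hat g_{py}\le C\min\{p+1,\,y+1,\,\ell\}\,e^{-|p-y|/\ell}.\tag{18}$$

For $p,y<\ell$ the conditions (14) hold with $A=B=1$. The two lower bounds follow from Eq. (17). The upper bound follows from Eq. (18), because

$$\alpha(z)\beta(z)\le\hat g_{p+1,x+1}\,\hat g_{x+1,y+1}\le C(x+2)^2 .$$

By Eq. (15), each step along a diagonal therefore adds at least $c$, and

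$$\hat g_{py}\ge c\min\{p+1,\,y+1\}\qquad(0\le p,y<\ell).\tag{19}$$

These bounds determine $\ell$. Sending $p,y\to\infty$ at fixed difference in Eq. (18) gives $\sum_x\hat\Gamma_x\le C\ell^2$. Equation (19) gives $\sum_x\hat\Gamma_x\ge\sum_{y<\ell}\hat g_{\ell-1,y}\ge c\ell^2$. Comparison with Eq. (11) shows that $\ell\asymp\epsilon^{-1/2}$.

Equations (18) and (19) also give

$$\sum_y\hat g_{jy}^{\,2}\asymp\ell\,\min\{j+1,\ell\}^2 .$$

For $j\ge\ell$ the lower bound follows from the case $j=\ell-1$, since $\hat g_{j+1,y+1}\ge\hat g_{jy}$.

Put $N_j(w)=P_j([\Delta,\Delta+w])$ and $f(w)=w^{1/2}\min\{1,(j+1)^2w\}$. Equation (12) becomes

$$\int\frac{\epsilon^2}{(w+\epsilon)^2}\,dN_j(w)\asymp f(\epsilon).\tag{20}$$

The left side is at least $N_j(\epsilon)/4$. Since also $N_j\le1$, we have $N_j(w)\le Cf(w)$ for all $w>0$.

For the lower bound, split the integral at $\lambda\epsilon$ with $\lambda\ge2$. Using $f(w)\le(w/\epsilon)^{3/2}f(\epsilon)$ for $w\ge\epsilon$,

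$$cf(\epsilon)\le N_j(\lambda\epsilon)+2\epsilon^2\!\int_{\lambda\epsilon}^\infty\frac{N_j(w)}{w^3}\,dw\le N_j(\lambda\epsilon)+C\lambda^{-1/2}f(\epsilon).$$

For a fixed large $\lambda$ this gives $N_j(w)\ge cf(w)$ for $0<w\le\Delta$. By Eq. (2), $dI_j/dV=G_AN_j(2eV-\Delta)$. One integration completes the proof of Eq. (3).

In imaginary time the result reads $g_{00}(\tau)\asymp\tau^{-3/2}e^{-\Delta\tau}$ for $\tau\ge1$. It survives if finitely many Josephson couplings or capacitances are reduced to smaller positive values. The modified end correlator then lies between $c\,g_{00}$ and $g_{00}$, by Eq. (4) and monotonicity, so Eq. (20) still holds with new constants.

$\underline{\text{Close to the transition}}$ &emsp; The proof does not control its constants as $\Delta\to0$. In that limit we can compute the shape of the curve, but only by the standard methods of integrable field theory. This part is not a rigorous proof, and Eq. (3) does not depend on it.

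We assume the usual scaling limit: the sine-Gordon model at its $SU(2)$-symmetric point, with the added pair as a soliton of energy $\Delta\cosh\vartheta$. There are no bound states, so only one-soliton states contribute below $3\Delta$. The symmetric boundary without bound states has the reflection amplitude [13]

$$R(\vartheta)=-\exp\Big[2i\!\int_0^\infty\!\frac{dk}k\,r(k)\sin k\vartheta\Big],\qquad r(k)=e^{-\pi k/4}\,\frac{\sinh(3\pi k/4)}{\sinh\pi k}.\tag{21}$$

The one-soliton matrix element $F(\vartheta)$ of $e^{i\varphi_0}$ obeys the boundary form-factor equations [14],

$$F(\vartheta)=R(\vartheta)F(-\vartheta),\qquad F(i\pi+\vartheta)=R(-\vartheta)F(i\pi-\vartheta).$$

Direct substitution shows that they are solved by

$$F(\vartheta)\propto\sinh\vartheta\;\exp\int_0^\infty\frac{dk}k\,\frac{r(k)}{\sinh(\pi k/2)}\,\big[\cos k(\vartheta-i\pi/2)-1\big].$$

Any other exponentially bounded solution analytic in $0\le{\rm Im}\,\vartheta\le\pi$ differs from this one by a polynomial in $\cosh\vartheta$.

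At criticality the exponent of the correlator at a free boundary is $1/2$, twice the bulk value [15]. Hence $dP_0/d\omega\sim\omega^{-1/2}$ for $\omega\gg\Delta$, up to logarithms. The one-soliton density $|F|^2/(2\pi\Delta\sinh\vartheta)$ already has this power, so the polynomial must be a constant. With $V=V_{th}\cosh\vartheta$ and $V_{th}<V<3V_{th}$, we obtain

$$\frac{d^2I_0}{dV^2}\propto\sinh\vartheta\;\exp\Big[-\!\int_0^\infty\frac{dk}k\,e^{-\pi k/4}\,\frac{\sinh(3\pi k/4)}{\sinh^2(\pi k/2)}\,(1-\cos k\vartheta)\Big].\tag{22}$$

Only the overall amplitude is undetermined. At small $\vartheta$ this reproduces the power $5/2$ of Eq. (3).

The boundary exponent also gives $I_0\propto V^{3/2}$ at the critical point, up to logarithms. Granting this standard value, the onset exponent for an end contact jumps from $3/2$ to $5/2$. The jump is $1$, in place of the $1/4$ of Ref. [2].

In conclusion, we have proved that Andreev tunneling into the chain (1) sets in exactly at the bulk charge gap, with the power $5/2$, everywhere in the insulating phase. Equation (3) also gives the crossover to the power $3/2$ as the contact moves into the bulk. The proof fixes the exponents and the crossover scale, but not the amplitudes. It does not cover a finite junction capacitance, for which the walk representation (5) is not available.
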